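\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thms}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fb}{\mathfrak b}

\begin{document}

\title[Many-body operators with $\delta'$-like pair potentials]
{Many-body Schr\"odinger operators with $\delta'$-like pair potentials and point interactions}
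\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81Q10, 81V70; Secondary 35J10, 34L40}

\begin{abstract}
The zero-range limit is found for any number of particles on the line whose pair interactions have range $\eps$ and the critical size $\eps^{-2}$. The interactions may be $\delta'$-like potentials, singular finite rank perturbations or other nonlocal operators. No stability is assumed, so the particles may form clusters with binding energy of order $\eps^{-2}$, and no spectral condition is imposed on subsystems of three or more particles. We prove that the limit is the Hamiltonian with pair point interactions dictated by the two-body problem: neither many-body contact forces nor losses by recombination survive. The resolvents converge strongly for every absorbing value of a two-body coupling constant, and in measure for its real values. Each of the four-parametric family of point interactions is obtained in this way, for all particle numbers at once.
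\end{abstract}

\keywords{Many-body Schr\"odinger operator, point interaction, $\delta'$-potential, half-bound state, zero-range limit, Lieb--Liniger gas, Cheon--Shigehara gas}
\maketitle

\section{Introduction}

Point interactions serve as a substitute for forces of very short range \cite{AGHH,AK}. On the line they form a four-parametric family, and much of their use in physics concerns systems of many particles. The $\delta$-interaction gives the Lieb--Liniger gas \cite{LL}, the $\delta'$-interaction gives the Cheon--Shigehara gas \cite{CS99}, and models with general pair couplings are studied in \cite{AK,HLP}. To justify such a model, one has to derive it from Schr\"odinger operators with regular interactions.

For two particles this problem is well understood. Potentials $\eps^{-1}W(\eps^{-1}y)$ lead to the $\delta$-interaction. The $\delta'$-like potentials $\eps^{-2}V(\eps^{-1}y)$ are opaque in the limit unless $V$ has a zero-energy resonance, in which case a non-trivial coupling appears \cite{GH,G12}. Other couplings are reached by potentials with several scales \cite{CS98,ENZ} or by finite rank perturbations \cite{Seba}. Our starting point is Golovaty's paper \cite{G18}. He showed that rank-two perturbations of size $\eps^{-2}$, accompanied by a $\delta$-like potential, produce a four-parametric set of point interactions, which can be read off from the half-bound states.

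Much less is known for three or more particles. For the scaling $\eps^{-1}W(\eps^{-1}y)$, norm resolvent convergence was proved by Basti, Cacciapuoti, Finco and Teta \cite{BCFT} for three particles and by Griesemer, Hofacker and Linden \cite{GHL} for $N$ bosons; see \cite{Mos} for distinguishable particles. Related results concern the plane \cite{GrH} and repulsive gases in thin traps \cite{SY}, and a smooth regularization of the fermionic interaction is discussed in \cite{Gra}. The operators in \cite{BCFT,GHL,GrH} are bounded below uniformly in $\eps$. We know of no convergence theorem for $N\ge3$ that covers the resonant $\delta'$-like potentials of \cite{GH,G12} or the perturbations of \cite{G18}.

There are two reasons why the two-body answer might fail at the scale $\eps^{-2}$. First, the sets on which three or four particles meet have codimensions two and three. They can therefore carry point interactions of their own, which are invisible in the two-body problem \cite{Gui,NS}. Secondly, a potential $V\neq0$ of zero mean always has a bound state \cite{Sim}, as do realistic interatomic potentials. Three slow particles can then recombine into a tightly bound pair and a third particle, which fly apart with speed of order $\eps^{-1}$ \cite{MEG}. The spectrum fills a half-line $[-c\eps^{-2},\infty)$, the energy does not control any Sobolev norm, and the limit dynamics could lose probability.

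In this paper we prove that, for most values of the two-body coupling constant, neither effect survives. The proof has three steps. We first give the coupling constant a negative imaginary part. This bounds the wave function on the collision planes, and the bound excludes singularities on sets of codimension three and higher. It does not exclude the logarithmic singularities at triple collisions. These are removed in the second and main step, by a study of the three-body operator at zero energy, which is a threshold embedded in the continuous spectrum. Finally, we return to real coupling constants by analyticity, in the spirit of spectral averaging \cite{SW}.

\section{Statement of Problem, Main Results and Discussion}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product, antilinear in the first argument, and the norm in $L_2$. Let $N\ge2$ particles of arbitrary masses have positions $x_1,\dots,x_N\in\R$. We give $\R^N$ the Euclidean structure in which the kinetic energy is $-\Delta$. For a pair $\sigma=(i,j)$, $i<j$, let $y_\sigma$ be the positive multiple of $x_i-x_j$ with $|\nabla y_\sigma|=1$, and let $\Pi_\sigma=\{y_\sigma=0\}$ be the collision plane.

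Put $I=[-1,1]$ and $J=[-\frac12,\frac12]$. For each pair we are given bounded self-adjoint operators $V_\sigma$, $W_\sigma$ in $L_2(\R)$ that are localized in $J$, that is,
\[
V_\sigma=1_JV_\sigma1_J,\qquad W_\sigma=1_JW_\sigma1_J .
\]
We are also given a bounded potential $U_\sigma$ that vanishes outside $I$ and has a positive lower bound on $I$. If $T_\sigma$ is one of these operators, then $T_\sigma^\eps$ denotes $D_\eps T_\sigma D_\eps^{-1}$ acting in the variable $y_\sigma$, the orthogonal variables being fixed. Here $(D_\eps f)(y)=\eps^{-1/2}f(\eps^{-1}y)$. We study the operators
\begin{equation}\label{Heps}
H_\eps(t)=-\Delta+\sum_\sigma\Big(\eps^{-2}V_\sigma^\eps+\eps^{-1}\big(W_\sigma^\eps+tU_\sigma^\eps\big)\Big)
\end{equation}
with domain $H^2(\R^N)$. If $V_\sigma$ is a potential, the leading term is $\eps^{-2}V_\sigma(\eps^{-1}y_\sigma)$. If $V_\sigma=\la g,\cdot\ra f+\la f,\cdot\ra g$, it is the rank-two perturbation of \cite{G18}.

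Let $B_\sigma=-d^2/dy^2+V_\sigma$. A bounded solution $\phi$ of $B_\sigma\phi=0$ is called a half-bound state; it is constant on each side of $J$. Denote by $\cN_\sigma\subset\C^2$ the space of the vectors $b=(\phi(-\infty),\phi(+\infty))$. We make two assumptions, both of which concern only the two-body operators.
\begin{itemize}
\item[(H1)] Zero is not an eigenvalue of any $B_\sigma$.
\item[(H2)] Either all the spaces $\cN_\sigma$ coincide, or each of them is invariant under the map $(b_-,b_+)\mapsto(b_+,b_-)$.
\end{itemize}
Condition (H1) holds for every local potential. In general it excludes only half-bound states of compact support. Condition (H2) holds if all pairs have the same profile $V$, and also if all the profiles are reflection symmetric.

By (H1), each $b\in\cN_\sigma$ comes from exactly one half-bound state $\phi_b$. Set
\[
\Lambda_\sigma(b',b)=\la\phi_{b'},(W_\sigma+tU_\sigma)\phi_b\ra,\qquad b,b'\in\cN_\sigma .
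\]
The collision planes cut $\R^N$ into $N!$ chambers. For a function $\psi$ of class $H^1$ in each chamber, let $\gamma_\sigma\psi$ be the pair of its traces at $y_\sigma=-0$ and $y_\sigma=+0$. Let $\cQ$ consist of those $\psi$ for which $\gamma_\sigma\psi\in\cN_\sigma$ almost everywhere on $\Pi_\sigma$, for all $\sigma$. On $\cQ$ we define
\begin{equation}\label{Form}
\fq(v,\psi)=\la\nabla v,\nabla\psi\ra+\sum_\sigma\int_{\Pi_\sigma}\Lambda_\sigma(\gamma_\sigma v,\gamma_\sigma\psi),
\end{equation}
with gradients taken in the chambers. By the trace inequality this form is closed and sectorial. The associated operator $\cH(t)$ is the $N$-body Hamiltonian with the pair point interactions $(\cN_\sigma,\Lambda_\sigma)$. It is self-adjoint for real $t$. If $\Im t\le0$ and $\Im z>0$, the resolvents of $H_\eps(t)$ and $\cH(t)$ at $z$ exist and have norms at most $1/\Im z$.

\begin{thms}\label{Thm1}
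Assume \textup{(H1)} and \textup{(H2)}. Let $\Im z>0$ and $f\in L_2(\R^N)$. Then, as $\eps\to0$,
\begin{equation}\label{ConvC}
(H_\eps(t)-z)^{-1}f\to(\cH(t)-z)^{-1}f\quad\text{in }L_2(\R^N)\quad\text{whenever }\Im t<0,
\end{equation}
and
\begin{equation}\label{ConvR}
\int_\R\big\|(H_\eps(t)-z)^{-1}f-(\cH(t)-z)^{-1}f\big\|^2\,\frac{dt}{1+t^2}\to0 .
\end{equation}
\end{thms}

The next theorem deals with individual self-adjoint operators.

\begin{thms}\label{Thm2}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{itemize}
\item[(i)] There are sets $\mathcal E_\eps\subset\R$, whose measure in each bounded interval tends to zero, with the following property. If $t_\eps\in\R\setminus\mathcal E_\eps$ and $t_\eps\to t$, then $H_\eps(t_\eps)\to\cH(t)$ in the strong resolvent sense. Every real $t$ is the limit of such a family $t_\eps$.
\item[(ii)] If no $B_\sigma$ has a non-zero half-bound state, then for every real $t$ the operators $H_\eps(t)$ converge in the strong resolvent sense to the direct sum of the Dirichlet Laplacians of the chambers.
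\end{itemize}
\end{thms}

Every self-adjoint point interaction on the line, connected or separated, is given by a subspace $\cN\subset\C^2$ and a Hermitian form $\Lambda$ on $\cN$; see \cite[Section 1.4]{BK}. All of them occur in the limit.

\begin{thms}\label{Thm3}
Let the masses be equal and let $U=1_I$. For every point interaction $(\cN,\Lambda)$ there exist operators $V$, $W$ with $\operatorname{rank}V+\operatorname{rank}W\le3$ and real numbers $t_\eps\to0$ such that, for every $N$, the operators $H_\eps(t_\eps)$ with the common profiles $V$, $W$, $U$ converge in the strong resolvent sense to the $N$-body Hamiltonian with the pair interaction $(\cN,\Lambda)$.
\end{thms}

We comment on some special cases and on the scope of the results.

\smallskip
\paragraph{\textit{The many-body $\delta'$-potential.}}
Let $V$ and $W$ be local potentials common to all pairs, and let $B$ have a half-bound state with $\phi(-\infty)=1$, $\phi(+\infty)=\theta$. The limit conditions on each collision plane are
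\[
\psi_+=\theta\psi_-,\qquad \theta\,\partial_y\psi_+-\partial_y\psi_-=c\,\psi_-,\qquad c=\int_\R(W+tU)\phi^2\,dy .
\]
For $N=2$ these are the conditions found in \cite{GH,G12}.

\smallskip
\paragraph{\textit{Bose and Fermi gases.}}
Suppose in addition that the masses are equal and the potentials are even, with a common $U$. Then $\theta=\pm1$ and all the operators commute with permutations. For $\theta=1$ the restriction to symmetric functions gives the Lieb--Liniger Hamiltonian. For $\theta=-1$ the restriction to antisymmetric functions gives the Cheon--Shigehara Hamiltonian. Both models are thus derived from arbitrary resonant even potentials of compact support, whatever the number of their bound states.

\smallskip
\paragraph{\textit{Dynamics.}}
Strong resolvent convergence implies strong convergence of the unitary groups, uniformly on bounded time intervals. In the setting of Theorem~\ref{Thm2}, therefore, no probability is lost by recombination. The convergence persists if any fixed bounded self-adjoint operator, such as an external field or a long-range force, is added.

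\smallskip
\paragraph{\textit{Limitations.}}
Norm resolvent convergence is false as soon as some $B_\sigma$ has a negative eigenvalue. Indeed, the spectrum of $H_\eps(t)$ then contains $[-c\eps^{-2},\infty)$, whereas $\cH(t)$ is bounded below. We obtain no rate of convergence. In the resonant case we do not know whether the sets $\mathcal E_\eps$ can be dispensed with.

\section{Half-Bound States}

Fix a pair and omit the index $\sigma$. The operator $B$ has finitely many negative eigenvalues $-\kappa_a^2$, possibly none. Its orthonormal eigenfunctions $e_a$ satisfy $|e_a(y)|\le Ce^{-\kappa|y|}$ with some $\kappa>0$. Let $\fb[f]=\|f'\|^2+\la f,Vf\ra$.

\begin{lem}\label{LemB}
\textup{(i)} For all $u\in H^2(I)$,
\[
\|u\|_{H^2(I)}\le C\Big(\|Bu\|_{L_2(I)}+\sum_\pm\big(|u(\pm1)|+|u'(\pm1)|\big)\Big).
\]
\textup{(ii)} If $f\in H^1(\R)$ is orthogonal to all $e_a$, then $\fb[f]\ge0$ and
\[
\|f\|_\infty^2\le C\big(\fb[f]+\|f\|\,\fb[f]^{1/2}\big).
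\]
\end{lem}

\begin{proof}
(i) The estimate is clear if $\|u\|_{L_2(I)}$ is added on the right. This term can be dropped by compactness, because a non-zero solution of $Bu=0$ with zero Cauchy data at both ends would contradict (H1).

(ii) Let $\mathcal F$ be the Hilbert space of functions with finite norm $(\|f'\|^2+|f(0)|^2)^{1/2}$. The form $\fb_+[f]=\fb[f]+2\sum\kappa_a^2|\la e_a,f\ra|^2$ differs from $\|f\|_{\mathcal F}^2$ by a compact form. It is non-negative on the dense subspace $H^1(\R)$, where it is the form of $|B|$. Hence it is coercive on $\mathcal F$ modulo its kernel. If $f$ is in the kernel, then $0=\fb_+(e_a,f)=\kappa_a^2\la e_a,f\ra$. Thus $Bf=0$, and $f$ is a half-bound state since $f'\in L_2$.

Consequently, for $f$ as in (ii) there is a half-bound state $\phi$ such that $\|f-\phi\|^2_{\mathcal F}\le C\fb[f]$. Since $\phi'=0$ outside $I$,
\[
\sup_{|y|\ge1}|f|^2\le2\|f\|\,\|f'\|_{L_2(\R\setminus I)}\le C\|f\|\,\fb[f]^{1/2}.
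\]
On $I$ we have $|f-\phi|\le C\fb[f]^{1/2}$, and $|\phi|\le C(|\phi(-1)|+|\phi(1)|)$ by (H1). The assertion follows.
\end{proof}

An intersection $F$ of collision planes will be called a \emph{flat}. The planes containing $F$ define a system of the same kind in $F^\perp$, for which we keep the notation $H_\eps$, $\cQ$, $\fq$. If $F$ has codimension two, we obtain a \emph{planar system}. It consists of three lines in $\R^2$ (a triple collision) or two lines (collisions of two disjoint pairs).

Given a planar system, let $\cV$ be the space of piecewise $H^1$ functions on the unit circle whose one-sided values at the points of each line $\Pi_\sigma$ belong to $\cN_\sigma$. Denote the scalar product on the circle by $(\cdot,\cdot)$. Let $A$ be the operator of the form $(v',v')$ on $\cV$. It has compact resolvent, and $\cZ=\ker A$ consists of piecewise constant functions. We extend them to $\R^2$ as functions homogeneous of degree zero. The next lemma is the only place where (H2) is used.

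\begin{lem}\label{LemGap}
The operator $A$ has no eigenvalues in $(0,\frac14]$.
\end{lem}

\begin{proof}
Suppose that all $\cN_\sigma$ equal $\cN$. If $\cN$ is $\{0\}$, $\C^2$ or a coordinate axis, then $A$ splits into problems on arcs of length less than $\pi$ with Dirichlet or Neumann ends. Their positive eigenvalues exceed $\frac14$.

Otherwise $\cN$ is spanned by $(1,\theta)$ with $\theta\ne0$. Let $\zeta=\theta^n$, where $n(x)$ is the number of positive $y_\sigma(x)$. The elements of $\cV$ are the products $\zeta v$ with $v$ of class $H^1$ on the circle, and the form equals $\int|\zeta|^2|v'|^2$. If $|\theta|=1$, the eigenvalues are squares of integers. If $|\theta|\neq1$, we measure the angle from the middle of the arc where $|\zeta|$ is largest. All $y_\sigma$ have the same sign there. Hence on each half-circle $|\zeta|^2$ is a non-increasing, non-constant step function, that is, a positive combination of the indicators of at least two intervals $(0,\ell)$, $\ell\le\pi$. Now
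\[
\int_0^\ell|v-v(0)|^2\le\frac{4\ell^2}{\pi^2}\int_0^\ell|v'|^2,
\]
and for $\ell=\pi$ equality requires $v-v(0)$ to be a multiple of the sine of half the angle. Therefore $\int|\zeta|^2|v-v(0)|^2<4\int|\zeta|^2|v'|^2$ for non-constant $v$. If $\zeta v$ is orthogonal to $\zeta$, the left-hand side is at least $\int|\zeta v|^2$, and the claim follows.

In the second case of (H2), each $\cN_\sigma$ is $\{0\}$, $\C^2$ or the span of $(1,\pm1)$. Multiplication by $\operatorname{sgn}y_\sigma$ turns $(1,-1)$ into $(1,1)$. We obtain either the free circle or a union of arcs of length at most $\pi$ with Dirichlet or Neumann ends. An arc of length $\pi$ has the same condition at both ends. Again the positive eigenvalues exceed $\frac14$.
\end{proof}

The origin divides each line of a planar system into two rays. Near a ray we use the coordinates $(s,y)$, where $s>0$ runs along the ray and $y=y_\sigma$. Fix a small $c_0>0$ such that the cones $|y|<4c_0s$ are disjoint. Choose $\chi\in C_0^\infty(\R^2)$, $0\le\chi\le1$, which equals $1$ for $|x|\le1$, vanishes for $|x|\ge2$, and does not depend on $y$ in the cones $|y|<c_0s$. Cut-off functions of this type are familiar from many-body scattering theory \cite{Yaf}. Put $\chi_R=\chi(\cdot/R)$ and $[\Delta,\chi_R]w=2\nabla\chi_R\cdot\nabla w+w\Delta\chi_R$. Integration by parts in each sector gives
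\begin{equation}\label{Wronskian}
\big\la[\Delta,\chi_R](\zeta_0+\zeta_1\log|x|),\ \xi_0+\xi_1\log|x|\big\ra=(\zeta_0,\xi_1)-(\zeta_1,\xi_0)
\end{equation}
for $\zeta_k,\xi_k\in\cZ$ and $R>0$.

\section{Auxiliary statements}

In this section $t\in\C$ is fixed and omitted from the notation.

\begin{defn}
Let $\psi,g\in L_{2,loc}(\Omega)$. We say that $\psi$ solves $\cH\psi=g$ in the open set $\Omega$ if $\omega\psi\in\cQ$ for all $\omega\in C_0^\infty(\Omega)$, and $\fq(v,\psi)=\la v,g\ra$ for all $v\in\cQ$ with compact support in $\Omega$.
\end{defn}

This property is local. For a real Lipschitz function $\omega$ with compact support in $\Omega$, the choice $v=\omega^2\psi$ and the trace inequality give
\begin{equation}\label{Cacc}
\tfrac12\|\nabla(\omega\psi)\|^2-C\|\omega\psi\|^2\le\Re\fq[\omega\psi]=\Re\la\omega^2\psi,g\ra+\|\psi\nabla\omega\|^2 .
\end{equation}

Given a point, let $F$ be the intersection of the planes passing through it. The point has a neighbourhood $\Omega=\Omega'\times\Omega''$, a product of balls in $F^\perp$ and $F$, whose closure meets no other planes. We call $\Omega$ a \emph{cylinder around} $F$. For $\eta\in C_0^\infty(\Omega'')$ we put $\psi_\eta(x')=\int\psi(x',x'')\eta(x'')\,dx''$.

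\begin{lem}\label{LemDescent}
Let $\psi,g\in L_2(\Omega)$. If $\psi_\eta$ solves $\cH\psi_\eta=g_\eta+\psi_{\Delta\eta}$ in $\Omega'$ for every $\eta$, then $\psi$ solves $\cH\psi=g$ in $\Omega$.
\end{lem}

\begin{proof}
By \eqref{Cacc} in $\Omega'$, the local $\cQ$-norms of $\psi_\eta$ are bounded by $C\|\eta\|_{H^2}$. Therefore the mollification of $\psi$ in the variable $x''$ is a smooth function of $x''$ with values locally in $\cQ$. In a smaller cylinder it solves the equation with the mollified right-hand side. By \eqref{Cacc} in $\Omega$, the mollifications are locally bounded in $\cQ$, and we pass to the weak limit.
\end{proof}

Let $\psi_\eps\in H^2_{loc}$, and suppose that
\begin{equation}\label{Weak}
\psi_\eps\to\psi,\qquad g_\eps:=H_\eps\psi_\eps\to g\qquad\text{weakly in }L_2(\Omega)
\end{equation}
along a sequence $\eps\to0$. If $\Omega$ is a cylinder, the functions $(\psi_\eps)_\eta$ satisfy \eqref{Weak} in $\Omega'$ with the limits $\psi_\eta$ and $g_\eta+\psi_{\Delta\eta}$. Thus Lemma~\ref{LemDescent} allows us to discard the variables along $F$. For a single plane, what remains is the solvability argument of \cite{G18}.

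\begin{prop}\label{PropPlane}
If \eqref{Weak} holds, then $\psi$ solves $\cH\psi=g$ near each point of $\Omega$ that lies on at most one plane.
\end{prop}

\begin{proof}
Away from the planes this is clear. Near a plane we may assume that $\Omega=(-\delta,\delta)$. The functions $\psi_\eps$ are bounded in $H^2(\eps<|y|<\delta)$. Hence $\psi$ is of class $H^2$ on both sides of the origin, and the Cauchy data of $\psi_\eps$ at $\pm\eps$ converge to those of $\psi$ at $\pm0$. The functions $u_\eps=\psi_\eps(\eps\,\cdot)$ satisfy
\[
Bu_\eps=-\eps(W+tU)u_\eps+O(\eps^{3/2})\quad\text{in }L_2(I),\qquad u_\eps'(\pm1)=\eps\psi_\eps'(\pm\eps).
\]
By Lemma~\ref{LemB}(i) they are bounded in $H^2(I)$. Each limit point is a half-bound state with end values $b=(\psi(-0),\psi(+0))$. So $b\in\cN$ and $u_\eps\to\phi_b$ in $L_2(I)$. We multiply the equation by $\eps^{-1}\bar\phi_{b'}$, where $b'\in\cN$, integrate by parts and let $\eps\to0$. This gives
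\[
\bar b'_+\,\psi'(+0)-\bar b'_-\,\psi'(-0)=\Lambda(b',b),
\]
which is the natural boundary condition of the form \eqref{Form}.
\end{proof}

The next statement removes singularities by means of the Hardy inequality, as in the classical criterion of essential self-adjointness \cite{KW}.

\begin{prop}\label{PropRemove}
Let $\Omega$ be a cylinder around a flat $F$ of codimension $n$, and let $r=\operatorname{dist}(x,F)$. Suppose that $\psi,g\in L_2(\Omega)$ and that $\psi$ solves $\cH\psi=g$ in $\Omega\setminus F$. Then $\psi$ solves this equation in $\Omega$ in each of the following cases:
\begin{itemize}
\item[(a)] $n\ge3$ and $r^{-1/2}\psi\in L_2(\Omega)$;
\item[(b)] $n\ge2$ and all $\cN_\sigma$ are trivial.
\end{itemize}
\end{prop}

\begin{proof}
Put $\nu=\frac12$ in case (a) and $\nu=1$ in case (b), so that $r^{\nu-1}\psi\in L_2(\Omega)$. We claim that
\begin{equation}\label{Hardy}
\nu^2\|r^{-1}v\|^2\le\Re\fq[v]+C\|v\|^2
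\end{equation}
for $v\in\cQ$ with compact support in $\Omega\setminus F$. It suffices to check this in $F^\perp$. In case (b) the function $v$ vanishes on an equator of each sphere, and the first Dirichlet eigenvalue of the unit hemisphere is $n-1\ge1$. In case (a) put $w=r^{(n-2)/2}v$, and let $|\cdot|_S$ be the $L_2$-norm in the angular variables. Then
\[
\|\nabla v\|^2=\frac{(n-2)^2}4\|r^{-1}v\|^2+D,\qquad D=\int_0^\infty\big(|\partial_rw|_S^2+r^{-2}|\nabla_Sw|_S^2\big)\,r\,dr .
\]
By the trace inequality on the sphere, the surface terms in $\fq[v]$ do not exceed $C\int(|w|_S^2+|w|_S|\nabla_Sw|_S)\,dr$. Since $\int|w|_S^2\,dr=-\int r\,\partial_r|w|_S^2\,dr$, this is at most $C\|v\|D^{1/2}\le D+C\|v\|^2$. This proves \eqref{Hardy}.

Let $\omega_0=\omega_1(r)\omega_2(x'')\in C_0^\infty(\Omega)$, where $\omega_1=1$ near zero. For small $\delta$ let $\omega=\omega_0\min(1,r/\delta)^\nu$. Then $|\nabla\omega|^2\le\nu^2r^{-2}\omega^2\,1_{r<\delta}+C$. Because $r^{-1}\omega\psi\in L_2$, a further cut-off at $r\sim\delta'$ changes $\|\psi\nabla\omega\|$ by $o(1)$ as $\delta'\to0$. Hence \eqref{Cacc} and \eqref{Hardy} give
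\[
\nu^2\int r^{-2}|\omega\psi|^2\le C+\nu^2\int_{r<\delta}r^{-2}|\omega\psi|^2,
\]
with $C$ independent of $\delta$. We cancel the finite integrals over $r<\delta$ and let $\delta\to0$. Thus $r^{-1}\omega_0\psi\in L_2$, and then $\omega_0\psi\in\cQ$ by \eqref{Cacc}. Finally, in both cases $r^{-1}v\in L_2$ for every test function $v\in\cQ$. So the test functions vanishing near $F$ are dense, and the equation holds in $\Omega$.
\end{proof}

In codimension two a singularity may be present. We describe it by Kondrat'ev's method \cite{Kon}.

\begin{prop}\label{PropLog}
Consider a planar system, a disc $\Omega$ centred at the origin, and $r=|x|$. Suppose that $r^{-1/2}\psi,\,g\in L_2(\Omega)$ and that $\psi$ solves $\cH\psi=g$ in $\Omega\setminus\{0\}$. Then
\begin{equation}\label{Expansion}
\psi=\xi_0+\xi_1\log r+\rho,\qquad\xi_0,\xi_1\in\cZ,
\end{equation}
where $r^{-3/2}\rho$ and $r^{-1/2}\nabla\rho$ are square integrable near the origin. If $\xi_1=0$, then $\psi$ solves the equation in $\Omega$.
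\end{prop}

\begin{proof}
By \eqref{Cacc} on dyadic annuli, $r^{1/2}\nabla\psi\in L_2$ near the origin. In the variable $\tau=-\log r$ this means that $e^{-\tau/2}\psi$ is square integrable near $+\infty$ with values in $\cV$. The equation reads
\[
-\partial_\tau^2\psi+A\psi=e^{-2\tau}g-e^{-\tau}L\psi,
\]
where the bounded operator $L\colon\cV\to\cV^*$ comes from the forms $\Lambda_\sigma$. Multiply $\psi$ by a smooth function of $\tau$ that equals one near $+\infty$ and vanishes for $\tau\le\tau_0$. The product $\psi_1$ satisfies $(-\partial_\tau^2+A)\psi_1=h$ on $\R$, with $e^{\tau/2}h\in L_2(\R;\cV^*)$.

Let $P$ be the projection onto $\cZ$. Two integrations from $+\infty$ give an expansion \eqref{Expansion} for $P\psi_1$. On $\cZ^\perp$, Lemma~\ref{LemGap} gives
\[
\Re\big(A+(p+\tfrac i2)^2\big)=A+p^2-\tfrac14\ge c\,(A+p^2+1),\qquad p\in\R .
\]
The Fourier transform therefore yields a solution $\rho_1$ of the equation with the right-hand side $(1-P)h$ such that $e^{\tau/2}\rho_1\in L_2(\R;\cV)\cap H^1(\R;L_2)$. The coefficients of $(1-P)\psi_1-\rho_1$ in the eigenbasis of $A$ are combinations of $e^{\pm\nu\tau}$ with $\nu>\frac12$. They become square integrable after multiplication by $e^{-|\tau|/2}$, so they vanish. This proves \eqref{Expansion}.

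If $\xi_1=0$, then $\psi$ belongs to $\cQ$ near the origin. The test functions vanishing near the origin are dense. Indeed, if $v\in\cQ$, then $r^{-1}(1-P)v\in L_2$, while $Pv$ is a combination of elements of $\cZ$ with radial coefficients from $H^1(\R^2)$, and a point has zero capacity.
\end{proof}

\section{Three-Body Half-Bound States}

In this section we fix a planar system and consider the unscaled operator
\[
K=-\Delta+\sum_\sigma V_\sigma\qquad\text{in }\R^2 .
\]
We want a solution of $Ku=0$ for each direction in $\cZ$. Such solutions may contain non-decaying waves $e^{\pm i\kappa_as}e_a(y)$ along the rays, which describe recombination. Also, zero may be an eigenvalue of $K$. We exclude neither possibility.

For $R\ge1$ and $\gamma\in\R$ we set
\begin{gather*}
m(u,R)=R^{-1}\|u\|_{L_2(R\le1+|x|\le2R)},\qquad[u]_\gamma=\sup_{R\ge1}R^{-\gamma}m(u,R),\\
\|u\|_*=[u]_{1/3}+[Ku]_{-9/4},\qquad\cX=\{u\in H^2_{loc}(\R^2)\colon\|u\|_*<\infty\}.
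\end{gather*}
For $R\ge8$, let $M(u,R)$ be the supremum of $m(u,R')+R^2m(Ku,R')$ over $R/8\le R'\le8R$.

We first separate the waves. Take $\beta\in C_0^\infty(-2c_0,2c_0)$ equal to one on $[-c_0,c_0]$. Given a ray, we write for $s\ge s_0$, with $s_0$ large,
\begin{equation}\label{Split}
\beta(y/s)\,u(s,y)=u^\perp(s,y)+\sum_au_a(s)e_a(y),
\end{equation}
where $u^\perp(s,\cdot)$ is orthogonal to all $e_a$. The amplitude of the waves is
\[
E_u(s)=\Big(\sum_a|u_a'(s)|^2+\kappa_a^2|u_a(s)|^2\Big)^{1/2}.
\]

\begin{lem}\label{LemRay}
For $u\in\cX$ and large $R$,
\begin{equation}\label{Slow}
\int_{R/2}^{2R}\Big(\|\partial_su^\perp(s,\cdot)\|^2+R^{-1}\|u^\perp(s,\cdot)\|_\infty^2\Big)\,ds\le CM(u,R)^2 .
\end{equation}
Moreover, $E_u(s)\le C\|u\|_*$. If $u$ has compact support, then $E_u(s)\le Cs^{-3/4}\|u\|_*$. The constants do not depend on $u$.
\end{lem}

\begin{proof}
Write $M=M(u,R)$. For $s\ge s_0$ the function $\beta(y/s)$ commutes with $V_\sigma$, and the other interactions vanish in the cone $|y|<3c_0s$. Hence
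\[
(-\partial_s^2+B)(\beta u)=h:=\beta Ku-[\Delta,\beta]u .
\]
The commutator is supported where $c_0s\le|y|\le2c_0s$, and $K=-\Delta$ in a conic neighbourhood of this set. By interior elliptic estimates, the $L_2$-norms of $[\Delta,\beta]u$ and $h$ over $R/4<s<4R$ are at most $CM/R$.

Project the equation onto the orthogonal complement of the $e_a$. Take the scalar product with $\omega^2u^\perp$, where $\omega(s)$ is a cut-off function of scale $R$ supported in $(R/4,4R)$. We obtain
\[
\int_{R/2}^{2R}\big(\|\partial_su^\perp\|^2+\fb[u^\perp]\big)\,ds\le CM^2 .
\]
Since $\int_{R/2}^{2R}\|u^\perp\|^2ds\le CR^2M^2$, Lemma~\ref{LemB}(ii) gives \eqref{Slow}.

Next, $-u_a''-\kappa_a^2u_a=\la e_a,h\ra$, so that $|E_u'|\le\sum|\la e_a,h\ra|$. The functions $e_a$ are exponentially small on the support of the commutator. Therefore
\[
\int_R^{2R}|E_u'|\,ds\le CR^{1/2}\big(R^{-5/4}[Ku]_{-9/4}+e^{-cR}M\big)\le CR^{-3/4}\|u\|_* .
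\]
Local $H^2$-regularity gives $E_u\le C\|u\|_*$ on bounded intervals. It remains to sum over dyadic intervals, starting from $s_0$ in general and from infinity if the support is compact.
\end{proof}

For $\zeta\in\cZ$ choose $\tilde\zeta\in H^2_{loc}(\R^2)$, depending linearly on $\zeta$, as follows. It vanishes in the unit disc. For large $|x|$ it equals $\zeta$ outside the strips $|y_\sigma|\le1$, and it equals $\phi_b(y)$ in the strip around a ray on which $\zeta$ has the one-sided values $b$. Then $K\tilde\zeta$ has compact support. We call
\[
w=\tilde\zeta_0+\tilde\zeta_1\log|x|,\qquad\zeta_0,\zeta_1\in\cZ,
\]
a \emph{model function}. For large $|x|$, the function $Kw$ vanishes outside the strips. In a strip it equals
\[
-2y|x|^{-2}\phi_b'+\big[V_\sigma,\log(|x|/s)\big]\phi_b=O(s^{-2})\quad\text{in }L_2(I),
\]
where $b$ corresponds to $\zeta_1$. Thus $[Kw]_{-5/2}<\infty$ and $w\in\cX$. For $u\in\cX$, both integrals in
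\[
\cG(w,u)=\la Kw,u\ra-\la w,Ku\ra
\]
converge absolutely. For large $R$ the function $\chi_R$ commutes with every $V_\sigma$, and the symmetry of $K$ gives
\begin{equation}\label{Green}
\la[\Delta,\chi_R]w,u\ra=\la\chi_RKw,u\ra-\la\chi_Rw,Ku\ra .
\end{equation}
If $u$ is also a model function, the strips contribute $O(R^{-1}\log^2R)$ to the left-hand side. Letting $R\to\infty$ and using \eqref{Wronskian}, we find
\begin{equation}\label{GModel}
\cG\big(\tilde\zeta_0+\tilde\zeta_1\log|x|,\ \tilde\xi_0+\tilde\xi_1\log|x|\big)=(\zeta_0,\xi_1)-(\zeta_1,\xi_0).
\end{equation}

The following estimate is the core of the argument. It needs no radiation condition, because a bounded wave contributes only $O(R^{-1/2})$ to $m(u,R)$.

\begin{lem}\label{LemDecay}
There are constants $C$ and $R_0$ such that
\begin{equation}\label{Decay}
[u]_{-1/8}\le C\big([Ku]_{-9/4}+\|u\|_{L_2(|x|<R_0)}\big)
\end{equation}
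whenever $u\in\cX$ and $\cG(w,u)=0$ for all model functions $w$.
\end{lem}

\begin{proof}
For $0<\alpha\le1$ put $p_\alpha(R)=R^{-1/8}+\alpha R^{1/3}$. The supremum of $m(u,R)/p_\alpha(R)$ is finite, and it suffices to bound it by the right-hand side of \eqref{Decay} uniformly in $\alpha$. If this is impossible, there are weights $p_n=p_{\alpha_n}$ and functions $u_n$ satisfying the hypotheses such that
\[
\sup_R\frac{m(u_n,R)}{p_n(R)}=1,\qquad[Ku_n]_{-9/4}+\|u_n\|_{L_2(|x|<n)}\to0 .
\]
In particular, $\|u_n\|_*\le C$. Choose $R_n$ with $m(u_n,R_n)\ge\frac12p_n(R_n)$. Then $R_n\to\infty$. Put $P_n=p_n(R_n)\ge R_n^{-1/8}$ and $v_n(x)=P_n^{-1}u_n(R_nx)$. We have $\|v_n\|_{L_2(1/2<|x|<2)}\ge\frac12$ and
\begin{equation}\label{Weights}
p_n(rR_n)\le P_n\max(r^{-1/8},r^{1/3}).
\end{equation}
So a subsequence of $v_n$ converges weakly in $L_{2,loc}(\R^2\setminus\{0\})$ to a function $v$. The operator $K$ rescaled with $\eps=R_n^{-1}$ maps $v_n$ to $R_n^2P_n^{-1}(Ku_n)(R_n\,\cdot)$, which tends to zero in the same space. By Proposition~\ref{PropPlane}, $v$ solves the homogeneous limit equation, with all $\Lambda_\sigma=0$, in $\R^2\setminus\{0\}$.

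The convergence is strong on each annulus. Away from the rays this follows from elliptic regularity and the Rellich theorem. In the part $|y|<\delta$ of a fixed annulus, \eqref{Split} and Lemma~\ref{LemRay} give
\[
\int|v_n|^2\le C\delta+CR_n^{-1}P_n^{-2}=C\delta+o(1),
\]
where the two terms come from $u_n^\perp$ and from the waves. Hence $v\neq0$.

Expand $v$ in the eigenfunctions of $A$. The coefficient belonging to an eigenvalue $\nu^2>0$ is a combination of $r^{\pm\nu}$. It vanishes by \eqref{Weights}, since $\nu>\frac12$. Thus $v=\xi_0+\xi_1\log|x|$ with $\xi_0,\xi_1\in\cZ$.

Now take the model functions $w_n=\tilde\zeta_0+\tilde\zeta_1\log(|x|/R_n)$ with fixed $\zeta_0,\zeta_1$. Since $\cG(w_n,u_n)=0$, formula \eqref{Green} gives
\[
\la[\Delta,\chi_{R_n}]w_n,u_n\ra=\la(1-\chi_{R_n})w_n,Ku_n\ra-\la(1-\chi_{R_n})Kw_n,u_n\ra .
\]
Outside a fixed disc, $Kw_n$ does not depend on $n$. Summing over dyadic annuli and using \eqref{Weights}, we see that the right-hand side is $O(R_n^{-1/4}+R_n^{-1/2}P_n)=o(P_n)$. On the left, the functions $R_n^2([\Delta,\chi_{R_n}]w_n)(R_n\,\cdot)$ converge boundedly and almost everywhere to $[\Delta,\chi](\zeta_0+\zeta_1\log|x|)$. Here we use that $\partial_y\chi=0$ near the rays, so that the half-bound states are not differentiated. After division by $P_n$, formula \eqref{Wronskian} yields $(\zeta_0,\xi_1)=(\zeta_1,\xi_0)$ for all $\zeta_0,\zeta_1$. Hence $v=0$, a contradiction.
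\end{proof}

\begin{prop}\label{PropHBS}
There is an orthogonal decomposition $\cZ=\cZ_0\oplus\cZ_1$ with the following properties.
\begin{itemize}
\item[(i)] For $\zeta\in\cZ_1$, the equation $Ku=0$ has a solution $u=\tilde\zeta\log|x|+\tilde\zeta_0+v$ with some $\zeta_0\in\cZ$.
\item[(ii)] For $\zeta\in\cZ_0$, it has a solution $u=\tilde\zeta+v$ such that $E_v(s)\to0$ as $s\to\infty$ along each ray.
\end{itemize}
In both cases $v\in\cX$ and $[v]_{-1/8}<\infty$.
\end{prop}

\begin{proof}
Let $u\in\cX$ and $Ku=0$. By \eqref{GModel}, the form $\cG$ is non-degenerate on model functions. Hence we can write $u=\tilde\xi_0+\tilde\xi_1\log|x|+v$ in a unique way so that $v$ satisfies the hypotheses of Lemma~\ref{LemDecay}. Let $\cZ_1$ be the space of all the coefficients $\xi_1$ that occur. Then (i) holds.

Let $\zeta$ be orthogonal to $\cZ_1$, and let $g=K\tilde\zeta$. For every $u$ as above,
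\[
\la g,u\ra=\cG(\tilde\zeta,u)=(\zeta,\xi_1)=0 .
\]
Let $Y$ be the Hilbert space with the norm $\|(1+|x|)^{5/4}h\|$, which dominates $[h]_{-9/4}$. A functional on $Y$ that annihilates $KC_0^\infty$ is given by a function $u$ with $(1+|x|)^{-5/4}u\in L_2$ and $Ku=0$. Such a function lies in $\cX$. By the Hahn--Banach theorem, $g$ belongs to the closure of $KC_0^\infty$ in $Y$.

Let $\mathcal D$ be the closure of $C_0^\infty$ in the norm $[v]_{-1/8}+[Kv]_{-9/4}$. Estimate \eqref{Decay} holds on $C_0^\infty$ and therefore on $\mathcal D$. The restriction map $\mathcal D\to L_2(|x|<R_0)$ is compact, by local $H^2$-regularity. An operator satisfying an a priori estimate with a compact remainder has closed range, so $K\mathcal D$ is closed in the norm $[\,\cdot\,]_{-9/4}$. Hence $Kv=-g$ for some $v\in\mathcal D$. The bound $E_v(s)\le Cs^{-3/4}\|v\|_*$ of Lemma~\ref{LemRay} extends from $C_0^\infty$ to $\mathcal D$ by continuity. This proves (ii).
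\end{proof}

\section{Proof of Theorem \ref{Thm1}}

\subsection{A priori estimates}
Let $\Im t<0$, $\Im z>0$ and $\psi_\eps=(H_\eps(t)-z)^{-1}f$. Denote by $S_\eps$ the union of the layers $|y_\sigma|<\eps$. Taking the imaginary part of $\la\psi_\eps,f\ra$, we obtain
\[
\Im z\,\|\psi_\eps\|^2+|\Im t|\,\eps^{-1}\sum_\sigma\la\psi_\eps,U_\sigma^\eps\psi_\eps\ra\le\|f\|\,\|\psi_\eps\| .
\]
Consequently,
\begin{equation}\label{Trace}
\|\psi_\eps\|\le C,\qquad\eps^{-1}\int_{S_\eps}|\psi_\eps|^2\le C .
\end{equation}
Let $\psi$ be the weak limit of $\psi_\eps$ along some sequence. Then \eqref{Weak} holds in $\R^N$ with $g=z\psi+f$. Let $\Sigma$ be the union of the flats of codimension two. It is empty if $N=2$.

\begin{lem}\label{LemWeight}
If $N\ge3$, then $\operatorname{dist}(x,\Sigma)^{-1/2}\psi\in L_2(\R^N)$.
\end{lem}

\begin{proof}
Fix a chamber. The distances $d_1,\dots,d_{N-1}$ to the planes of its walls are independent linear functions. Let $d$ be the smallest and $d'$ the second smallest of them. In the chamber $|y_\sigma|\ge d$ for all $\sigma$. Also $d'\le C\operatorname{dist}(x,\Sigma)$, because the second smallest gap between neighbouring particles is a Lipschitz function vanishing on $\Sigma$. It therefore suffices to show that $|\psi|^2/d'$ is integrable over the set $d<1$.

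The function $\Phi=(1+\sum d_l^{-1})^{-1}$ is concave and Lipschitz in the chamber, and $\Phi\le\min(1,d)$. We have
\[
-\frac{\partial^2\Phi}{\partial d_l^2}=\frac{2\Phi^3}{d_l^3}\Big(1+\sum_{k\ne l}\frac1{d_k}\Big),
\]
and $\Phi\ge d/N$ when $d\le1$. The Gram matrix of the $\nabla d_l$ is positive definite. Hence $-\Delta\Phi\ge0$ everywhere, and $-\Delta\Phi\ge c/d'$ when $d\le1$.

For $\eps/2<a<\eps$, let $\Phi_a$ be obtained from $\Phi$ by replacing each $d_l$ with $d_l-a$. Apply Green's formula to $\Phi_a$ and $|\psi_\eps|^2\in W^{2,1}(\R^N)$ in the cone $d>a'$, and let $a'$ decrease to $a$. Since $\Delta|\psi_\eps|^2\ge-2|\psi_\eps||\Delta\psi_\eps|$, we get
\[
c\int_{\eps<d<1}\frac{|\psi_\eps|^2}{d'}\le C\int_{d=a}|\psi_\eps|^2+2\int_{d>a}\Phi_a|\psi_\eps||\Delta\psi_\eps| .
\]
For $d>a$ the terms with $V_\sigma$ and $W_\sigma$ vanish, and $\Phi_a\le\eps$ on $S_\eps$. Hence $\Phi_a|\Delta\psi_\eps|\le C|\psi_\eps|+|f|$, and the last integral is bounded. The mean value of the surface integral over $a\in(\eps/2,\eps)$ is bounded by \eqref{Trace}. The lemma follows by weak lower semicontinuity.
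\end{proof}

\subsection{Triple collisions}
We now show that $\psi$ solves $\cH\psi=g$ in every cylinder around a flat of codimension two. The bounds \eqref{Trace} and Lemma~\ref{LemWeight} are inherited by the averages $(\psi_\eps)_\eta$ and $\psi_\eta$. In view of Lemma~\ref{LemDescent}, it is enough to prove the following.

\begin{prop}\label{PropTriple}
Consider a planar system and a disc $\Omega$ centred at the origin. Suppose that \eqref{Weak} holds, that $\eps^{-1}\int_{S_\eps\cap\Omega}|\psi_\eps|^2\le C$, and that $|x|^{-1/2}\psi\in L_2(\Omega)$. Then $\psi$ solves $\cH\psi=g$ in $\Omega$.
\end{prop}

\begin{proof}
By Propositions~\ref{PropPlane} and \ref{PropLog}, $\psi$ has the expansion \eqref{Expansion}, and we must show that $\xi_1=0$. Let $\zeta$ belong to $\cZ_0$ or to $\cZ_1$. Let $u=w+v$ be the solution from Proposition~\ref{PropHBS}, where $w$ is its model part. Put
\[
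u_\eps(x)=c_\eps u(x/\eps),\qquad
c_\eps=\begin{cases}1,&\zeta\in\cZ_0,\\ |\log\eps|^{-1},&\zeta\in\cZ_1 .\end{cases}
\]
Fix a small $\delta>0$ and put $R=\delta/\eps$. In both cases
\begin{equation}\label{Small}
M(v,R)\to0,\qquad\mu_\eps:=c_\eps\sup_{s\ge R/2}E_v(s)\to0\qquad\text{as }\eps\to0,
\end{equation}
the supremum being taken over all rays. Since $Ku=0$, for small $\eps$ we have
\begin{equation}\label{Test}
\la[\Delta,\chi_\delta]u_\eps,\psi_\eps\ra=\eps^{-1}\sum_\sigma\big\la\chi_\delta u_\eps,(W_\sigma^\eps+tU_\sigma^\eps)\psi_\eps\big\ra-\la\chi_\delta u_\eps,g_\eps\ra .
\end{equation}

\smallskip
\paragraph{\textit{The right-hand side of \eqref{Test}.}}
Since $[v]_{-1/8}<\infty$, the functions $u_\eps$ converge to $\zeta$ in $L_2(\Omega)$. So the last term is at most $C\delta+o(1)$ in absolute value. By Lemma~\ref{LemRay}, the integral of $|v|^2$ over $S_1\cap\{|x|<2R\}$ is $O(R)$. Also $c_\eps w$ is bounded on this set. Hence
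\[
\eps^{-1}\int_{S_\eps}|\chi_\delta u_\eps|^2\le C\eps R=C\delta .
\]
By the Cauchy--Schwarz inequality and the assumed bound on $S_\eps$, the right-hand side of \eqref{Test} does not exceed $C\delta^{1/2}+o(1)$, with $C$ independent of $\delta$.

\smallskip
\paragraph{\textit{The left-hand side of \eqref{Test}.}}
The contribution of $w$ to $[\Delta,\chi_\delta]u_\eps$ converges to $\zeta\Delta\chi_\delta$ in $L_2$. Consider the contribution of $v$. Outside the cones $|y|<c_0s$ its norm is at most $C\delta^{-1}M(v,R)$, by interior elliptic estimates. Inside a cone only $v$ and $\partial_sv$ occur. By \eqref{Slow}, the same bound holds there for everything except the term
\[
2c_\eps\eps^{-1}\,\partial_s\chi_\delta\sum_av_a'(s/\eps)\,e_a(y/\eps).
\]
The scalar product of this term with $\psi_\eps$ is at most $C\delta^{-1}\mu_\eps\mathcal I_\eps$, where
\[
\mathcal I_\eps=\eps^{-1}\int_{\delta/2}^{2\delta}\int_{|y|<c_0s}|\psi_\eps|\,e^{-\kappa|y|/\eps}\,dy\,ds .
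\]

Let us check that $\mathcal I_\eps$ is bounded for fixed $\delta$. Put $G(y)=\int\omega(s)|\psi_\eps(s,y)|^2ds$, where $0\le\omega\in C_0^\infty(\delta/3,3\delta)$ equals one on $[\delta/2,2\delta]$. Then
\[
G''(y)\ge-C_\delta\int_{\delta/3}^{3\delta}\big(|\psi_\eps|^2+|\psi_\eps||\Delta\psi_\eps|\big)\,ds .
\]
For $\eps/2<y<c_0\delta$ we have $\Delta\psi_\eps=\eps^{-1}tU_\sigma^\eps\psi_\eps-g_\eps$. By our assumptions, the negative part of $G''$ is thus bounded in $L_1(\eps/2,c_0\delta)$. They also show that $G\le C_\delta$ at some point of $(\eps/2,\eps)$ and at some point of $(c_0\delta/2,c_0\delta)$. Hence $G\le C_\delta$ on $(\eps,c_0\delta/2)$, and likewise for negative $y$. This bounds the part $\eps<|y|<c_0\delta/2$ of $\mathcal I_\eps$. The part $|y|<\eps$ is bounded by the assumption on $S_\eps$, and the rest is exponentially small.

\smallskip
By \eqref{Small}, the left-hand side of \eqref{Test} converges to $\la\zeta\Delta\chi_\delta,\psi\ra$. This number is therefore $O(\delta^{1/2})$. On the other hand, by \eqref{Expansion} and \eqref{Wronskian} it equals $(\zeta,\xi_1)+O(\delta^{1/2})$. Letting $\delta\to0$, we see that $\xi_1$ is orthogonal to both $\cZ_0$ and $\cZ_1$. So $\xi_1=0$.
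\end{proof}

\subsection{End of the proof}
We have shown that $\psi$ solves $\cH\psi=g$ outside the flats of codimension three. Proposition~\ref{PropRemove}(a) and Lemma~\ref{LemWeight} extend the equation across the remaining flats, by induction on the codimension. Then \eqref{Cacc} with expanding cut-off functions shows that $\psi\in\cQ$. Compactly supported functions are dense in $\cQ$, so $\psi=(\cH(t)-z)^{-1}f$. The limit does not depend on the sequence. Thus
\[
\Psi_\eps(t):=(H_\eps(t)-z)^{-1}f\ \to\ \Psi(t):=(\cH(t)-z)^{-1}f\qquad\text{weakly, for }\Im t<0 .
\]

The functions $\Psi_\eps$ and $\Psi$ are holomorphic near each point of the half-plane $\Im t\le0$, since the forms depend linearly on $t$ and have fixed domains. In this half-plane they are bounded by $\|f\|/\Im z$. Hence they are the Poisson integrals of their values on $\R$. The Poisson kernels span a dense subspace of $L_1(\R)$, so $\la h,\Psi_\eps\ra\to\la h,\Psi\ra$ weakly$^*$ in $L_\infty(\R)$ for each $h\in L_2(\R^N)$. Therefore $\Psi_\eps\to\Psi$ weakly in $L_2(\R,d\mu;L_2(\R^N))$, where $d\mu=(1+t^2)^{-1}dt$.

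For real $t$ the operators are self-adjoint, and so
\[
\Im z\int_\R\|\Psi_\eps\|^2d\mu=\Im\int_\R\la f,\Psi_\eps\ra\,d\mu\ \to\ \Im\int_\R\la f,\Psi\ra\,d\mu=\Im z\int_\R\|\Psi\|^2d\mu .
\]
Weak convergence together with convergence of the norms gives \eqref{ConvR}. The Poisson formula then gives \eqref{ConvC}. \qed

\section{Proofs of Theorems \ref{Thm2} and \ref{Thm3}}

\subsection{Proof of Theorem \ref{Thm2}}
(i) Let $(f_k)$ be an orthonormal basis of $L_2(\R^N)$, and set
\[
\varrho_\eps(t)=\sum_{k\ge1}2^{-k}\big\|(H_\eps(t)-i)^{-1}f_k-(\cH(t)-i)^{-1}f_k\big\|\le2 .
\]
By \eqref{ConvR}, there are positive numbers $\alpha_\eps\to0$ with $\int\varrho_\eps\,d\mu\le\alpha_\eps^2$. The set $\mathcal E_\eps=\{\varrho_\eps>\alpha_\eps\}$ has $\mu$-measure at most $\alpha_\eps$. In particular, the distance from any real $t$ to its complement tends to zero. If $t_\eps\notin\mathcal E_\eps$ and $t_\eps\to t$, then $\varrho_\eps(t_\eps)\to0$, while $(\cH(t_\eps)-i)^{-1}\to(\cH(t)-i)^{-1}$ in norm. This proves (i).

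(ii) Let $t$ be real, and let $\psi$ be a weak limit point of $(H_\eps(t)-i)^{-1}f$. Propositions~\ref{PropPlane} and \ref{PropRemove}(b) do not use the bound on $S_\eps$. They show that $\psi$ solves the limit equation in $\R^N$, and so $\psi=(\cH(t)-i)^{-1}f$. Weak convergence to the resolvent of a self-adjoint operator implies strong convergence, by the norm identity used above. Since all $\cN_\sigma$ are trivial, $\cH(t)$ is the direct sum of the Dirichlet Laplacians. \qed

\subsection{Proof of Theorem \ref{Thm3}}
Let $\omega$ be a smooth real function that equals $0$ to the left of $J$ and $1$ to the right of $J$. The limits at $\pm\infty$ identify the span of $1$ and $\omega$ with $\C^2$. Choose $2-\dim\cN$ functions $g_j\in L_2(J)$ so that the equations $\la g_j,\phi\ra=0$ single out $\cN$ in this span, and put
\[
V=-\|\omega'\|^{-2}\la\omega'',\cdot\ra\,\omega''+\sum_j\la g_j,\cdot\ra\,g_j .
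\]
Then
\[
\fb[\phi]=\|\phi'\|^2-\|\omega'\|^{-2}|\la\omega',\phi'\ra|^2+\sum_j|\la g_j,\phi\ra|^2\ge0 .
\]
The half-bound states are the null vectors of this form. They are exactly the combinations of $1$ and $\omega$ whose limits lie in $\cN$. In particular, (H1) holds. The map $b\mapsto1_J\phi_b$ is injective, so there is a self-adjoint operator $W$ in $L_2(J)$ of rank at most $\dim\cN$ with $\la\phi_{b'},W\phi_b\ra=\Lambda(b',b)$. Then $\cH(0)$ is the required Hamiltonian.

Denote by $\varrho_{N,\eps}$ the function $\varrho_\eps$ for $N$ particles. Repeating the proof of Theorem~\ref{Thm2}(i) with $\sum_N2^{-N}\varrho_{N,\eps}$, we obtain numbers $t_\eps\to0$ that serve for all $N$. \qed

\begin{thebibliography}{99}

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn, H. Holden, \emph{Solvable Models in Quantum Mechanics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{AK} S. Albeverio, P. Kurasov, \emph{Singular Perturbations of Differential Operators}, Cambridge Univ. Press, 2000.

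\bibitem{BCFT} G. Basti, C. Cacciapuoti, D. Finco, A. Teta, \emph{The three-body problem in dimension one: from short-range to contact interactions}, J. Math. Phys. \textbf{59} (2018); arXiv:1803.08358.

\bibitem{BK} G. Berkolaiko, P. Kuchment, \emph{Introduction to Quantum Graphs}, AMS, 2013.

\bibitem{CS98} T. Cheon, T. Shigehara, \emph{Realizing discontinuous wave functions with renormalized short-range potentials}, Phys. Lett. A \textbf{243} (1998), 111--116.

\bibitem{CS99} T. Cheon, T. Shigehara, \emph{Fermion-boson duality of one-dimensional quantum particles with generalized contact interactions}, Phys. Rev. Lett. \textbf{82} (1999), 2536--2539.

\bibitem{ENZ} P. Exner, H. Neidhardt, V. Zagrebnov, \emph{Potential approximations to $\delta'$: an inverse Klauder phenomenon with norm-resolvent convergence}, Comm. Math. Phys. \textbf{224} (2001), 593--612.

\bibitem{G12} Yu. Golovaty, \emph{Schr\"odinger operators with $(\alpha\delta'+\beta\delta)$-like potentials: norm resolvent convergence and solvable models}, Methods Funct. Anal. Topology \textbf{18} (2012); arXiv:1201.2610.

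\bibitem{G18} Yu. Golovaty, \emph{Schr\"odinger operators with singular rank-two perturbations and point interactions}, arXiv:1804.00300.

\bibitem{GH} Yu. Golovaty, R. Hryniv, \emph{On norm resolvent convergence of Schr\"odinger operators with $\delta'$-like potentials}, J. Phys. A \textbf{43} (2010), 155204.

\bibitem{Gra} E. Granet, \emph{Regularization of a strong-weak duality between pointlike interactions in one dimension}, arXiv:2112.14684.

\bibitem{GrH} M. Griesemer, M. Hofacker, \emph{From short-range to contact interactions in two-dimensional many-body quantum systems}, arXiv:2103.06834.

\bibitem{GHL} M. Griesemer, M. Hofacker, U. Linden, \emph{From short-range to contact interactions in the 1d Bose gas}, Math. Phys. Anal. Geom. \textbf{23} (2020); arXiv:1908.05705.

\bibitem{Gui} G. Guijarro, A. Pricoupenko, G. E. Astrakharchik, J. Boronat, D. S. Petrov, \emph{One-dimensional three-boson problem with two- and three-body interactions}, Phys. Rev. A \textbf{97} (2018), 061605.

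\bibitem{HLP} M. Halln\"as, E. Langmann, C. Paufler, \emph{Generalized local interactions in 1D: solutions of quantum many-body systems describing distinguishable particles}, arXiv:math-ph/0408043.

\bibitem{KW} H. Kalf, J. Walter, \emph{Strongly singular potentials and essential self-adjointness of singular elliptic operators in $C_0^\infty(\R^n\setminus\{0\})$}, J. Funct. Anal. \textbf{10} (1972), 114--130.

\bibitem{Kon} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 209--292.

\bibitem{LL} E. H. Lieb, W. Liniger, \emph{Exact analysis of an interacting Bose gas. I}, Phys. Rev. \textbf{130} (1963), 1605--1616.

\bibitem{MEG} N. P. Mehta, B. D. Esry, C. H. Greene, \emph{Three-body recombination in one dimension}, arXiv:quant-ph/0703127.

\bibitem{Mos} A. Moscato, \emph{$n$ distinguishable particles on the real line interacting via two body delta potentials}, arXiv:2406.06325.

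\bibitem{NS} Y. Nishida, D. T. Son, \emph{Universal four-component Fermi gas in one dimension}, Phys. Rev. A \textbf{82} (2010), 043606.

\bibitem{Seba} P. \v{S}eba, \emph{Some remarks on the $\delta'$-interaction in one dimension}, Rep. Math. Phys. \textbf{24} (1986), 111--120.

\bibitem{SY} R. Seiringer, J. Yin, \emph{The Lieb--Liniger model as a limit of dilute bosons in three dimensions}, Comm. Math. Phys. \textbf{284} (2008), 459--479.

\bibitem{Sim} B. Simon, \emph{The bound state of weakly coupled Schr\"odinger operators in one and two dimensions}, Ann. Physics \textbf{97} (1976), 279--288.

\bibitem{SW} B. Simon, T. Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. \textbf{39} (1986), 75--90.

\bibitem{Yaf} D. Yafaev, \emph{Radiation conditions and scattering theory for $N$-particle Hamiltonians}, Comm. Math. Phys. \textbf{154} (1993), 523--554.

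\end{thebibliography}

\end{document}
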